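\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbT}{\mathbb T^2}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}

\begin{document}

\title[A short proof of limit theorems for a tracer]{A short proof of the limit theorems for a passive tracer in a two dimensional stochastic Navier--Stokes flow}
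\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Komorowski, Peszat and Szarek established the law of large numbers, the existence of the asymptotic variance and the central limit theorem for a particle advected by a two dimensional Navier--Stokes flow with a non-degenerate noise. We derive all three statements from one estimate: changing the initial vorticity moves the law of the displacement at time $t$ by $O(\log t)$ in the quadratic Wasserstein metric. This estimate follows from the energy inequality and Girsanov's theorem, and it reduces the problem to sums of independent random vectors. The proof needs no invariant measure, spectral gap, corrector or martingale limit theorem. It also shows that the Stokes drift is zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $\vec u$ be the velocity of a fluid that fills the torus $\bbT=\bbR^2/\bbZ^2$ and obeys the Navier--Stokes equations (N.S.E.)
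\begin{equation}\label{nse}
\partial_t\vec u+\vec u\cdot\nabla\vec u=\Delta\vec u-\nabla p+\vec F,\qquad \nabla\cdot\vec u=0.
\end{equation}
The force $\vec F$ is Gaussian, white in time and homogeneous in space. A particle released at $x_0\in\bbR^2$ moves according to
\begin{equation}\label{ode}
\frac{dx(t)}{dt}=\vec u(t,x(t)),\qquad x(0)=x_0.
\end{equation}
For a non-degenerate force, Komorowski, Peszat and Szarek \cite{KPS} proved that $x(t)/t$ converges in probability to a constant $v_*$, the Stokes drift. They also proved that $(x(t)-v_*t)/\sqrt t$ converges, in law and with its second moments, to a normal vector. The purpose of this paper is to give a short proof of their result, stated below as Theorem \ref{main}.

As in \cite{KPS}, we work with the {\em Lagrangian process} $\om(t)$, the vorticity seen from the particle. It is Markovian, and the displacement $x(t)-x_0$ is an additive functional of it. The proof in \cite{KPS} then has four stages. A spectral gap for $\om$ is obtained from the criterion of Hairer and Mattingly \cite{HM}, with the help of Malliavin calculus. Smoothing estimates extend the gap to the velocity of the particle, which is not a continuous function of $\om\in L^2$. Next a corrector is constructed, and finally the hypotheses of a martingale limit theorem from \cite{KW} are checked.

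We study instead the law of the displacement itself. Let $\mu_t$ be this law for a fluid that starts at rest, and let $\cW$ be the quadratic Wasserstein metric on $\bbR^2$. Theorem \ref{memory} says that any other initial condition gives a law within distance $O(\log t)$ of $\mu_t$. By the Markov property,
$$
\cW(\mu_{s+t},\mu_s*\mu_t)\le C\log(2t),\qquad s,t\ge1.
$$
Repeated halving of the time interval then compares $\mu_T$ with the law of a sum of i.i.d.\ vectors. Since $\cW$ controls second moments as well as weak convergence, the three assertions of the theorem come out together.

The reason for the logarithmic bound is as follows. Take two initial laws from a class defined by a moment bound. After a time of order $\log t$, a fixed fraction $p$ of their mass has been brought so close together that it produces nearly the same displacement over a further time $t$. The remainders, once normalized, lie in the original class. So the largest distance $a$ between two displacement laws coming from the class satisfies $a\le C\log(2t)+\sqrt{1-p}\,a$.

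Limit theorems for a tracer in other Markovian velocity fields can be found in \cite{FK}, and for regular observables of the N.S.E. in \cite{Sh,KW}. We know of no proof of the result of \cite{KPS} other than the original one. The shortest alternative suggested by the later literature would replace Malliavin calculus with the generalized couplings of Butkovsky, Kulik and Scheutzow \cite{BKS}, apply the weak Harris theorem \cite{HMS}, and then use limit theorems for weakly ergodic processes \cite{Ku}. The irregular observable and the convergence of the variance would still need attention. Of that scheme we keep only the first ingredient, the control estimate in Lemma \ref{shadow}.

Several ideas are borrowed. Steering the low modes and paying for it by Girsanov's theorem is the method of asymptotic coupling, see \cite{Ha,Ma,GMR}. The exponentially weighted distance $\Theta$, and the use of a single control for both near and distant initial data, are taken from \cite{BKS}. Removing a fixed fraction of mass goes back to Doeblin, and keeping the remainder in a fixed class is familiar from hyperbolic dynamics \cite{Yo,KKM}. The halving argument is a version, for laws, of the one used by Mathieu and Sisto \cite{MS} for almost additive functionals of independent variables. It relies on the convolution inequality for $\cW$, see Tanaka \cite{Ta}. For chains whose copies can be made to meet exactly, coupling bounds in $\cW$ appear in the study of normal approximation in \cite{ZX}. Our contribution is to apply Doeblin's decomposition directly to the displacement laws, which makes the ergodic theory of $\om$ unnecessary. In particular, we do not reprove the spectral gap of \cite{KPS}. Apart from textbook facts, we quote only a general existence theorem for stochastic evolution equations, stated in the appendix.

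\section{Preliminaries}

\subsection{Function spaces and operators}

Let $H$ be the space of real, square integrable functions on $\bbT$ with mean zero, with scalar product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. We expand $w\in H$ as $\sum_{k\ne0}\hat w_ke_k$, where $e_k(x)=e^{2\pi ik\cdot x}$, $k\in\bbZ^2$. Let $V:=H\cap H^1(\bbT)$, with the norm $\|w\|:=|\nabla w|\ge|w|$, and let $V'\supset H$ be its dual. Our path space is the Polish space
$$
\cE:=C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V).
$$
If $\rho\in\cE$ and $\rho'\in L^2_{\rm loc}([0,\infty);V')$, then $|\rho|^2$ is absolutely continuous with derivative $2\langle\rho',\rho\rangle$, see \cite[Chapter III, Lemma 1.2]{Te}.

The divergence free, mean zero field $\vec u$ with vorticity $\partial_2u_1-\partial_1u_2=w$ is
$$
\cK w:=(\partial_2,-\partial_1)\Delta^{-1}w.
$$
For $w\in V$ it is continuous, and the Cauchy--Schwarz inequality gives
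\begin{equation}\label{sup}
\|\cK w\|_\infty\le\sum_{k\ne0}\frac{|\hat w_k|}{|k|}
\le\Big(\sum_{k\ne0}|k|^{-3}\Big)^{1/2}\Big(\sum_{k\ne0}|k||\hat w_k|^2\Big)^{1/2}
\le C|w|^{1/2}\|w\|^{1/2}.
\end{equation}
The shifts $\tau_yw:=w(\cdot+y)$ and the reflection $Sw:=w(-\,\cdot)$ are isometries of both $H$ and $V$.

\subsection{Homogeneous Wiener process}

By $W$ we denote a cylindrical Wiener process on $H$ with respect to a filtration $(\cF_t)$, which we may take to satisfy the usual conditions. The operator $Q$ is given by $Qe_k=q_ke_k$, with $q_k=q_{-k}$ real and
$$
\sigma:={\rm tr}\,Q^2=\sum_{k\ne0}q_k^2<\infty.
$$
It commutes with $S$ and with the shifts. Thus $QW$ is a spatially homogeneous Wiener process with values in $H$.

\subsection{Wasserstein metric}

For probability measures $\alpha,\beta$ on $\bbR^2$ with finite second moments, $\cW(\alpha,\beta)$ is the infimum of $(\bbE|Y-Y'|^2)^{1/2}$ over all pairs with $Y\sim\alpha$ and $Y'\sim\beta$. This metric is invariant under translations and homogeneous under dilations. We use three more properties.
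\begin{itemize}
\item[W1)] Convergence in $\cW$ is equivalent to weak convergence together with convergence of the integral of $|x|^2$. It implies convergence of the integral of every continuous function of at most quadratic growth \cite[Definition 6.8 and Theorem 6.9]{Vi}.
\item[W2)] For measurable families $(\alpha_z)$, $(\beta_z)$ and a probability measure $\pi$ we have, by \cite[Theorem 4.8]{Vi},
$$
\cW\Big(\int\alpha_z\,\pi(dz),\int\beta_z\,\pi(dz)\Big)^2\le\int\cW(\alpha_z,\beta_z)^2\,\pi(dz).
$$
\item[W3)] If $\alpha_1,\alpha_2,\beta_1,\beta_2$ are centered, then
$$
\cW(\alpha_1*\alpha_2,\beta_1*\beta_2)^2\le\cW(\alpha_1,\beta_1)^2+\cW(\alpha_2,\beta_2)^2.
$$
To see this, add two independent couplings and note that the cross term has mean zero.
\end{itemize}

\section{Formulation of the main result}

In terms of the vorticity $\xi$, with $\vec u=\cK\xi$, the system \eqref{nse} reads
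\begin{equation}\label{vort}
d\xi(t)=[\Delta\xi(t)-\cK\xi(t)\cdot\nabla\xi(t)]\,dt+Q\,dW(t).
\end{equation}

\begin{definition}
A {\em solution} of \eqref{vort}, or of a similar equation below, is an adapted process with paths in $\cE$ that satisfies the integrated equation in $V'$. A {\em solution} of \eqref{ode} is a continuous adapted process such that, almost surely,
$$
x(t)=x_0+\int_0^t\vec u(s,x(s))\,ds,\qquad t\ge0.
$$
\end{definition}

The last integral is well defined by \eqref{sup}. The mild solutions of \eqref{vort} used in \cite{KPS} are solutions in this sense, as one sees by taking Fourier coefficients.

\begin{theorem}\label{main}
Suppose that ${\rm tr}\,Q^2<\infty$ and $\ker Q=\{0\}$. Let $\xi$ be a solution of \eqref{vort} such that $\bbE\exp\{\nu_0|\xi(0)|^2\}<\infty$ for some $\nu_0>0$, and let $x(\cdot)$ be any solution of \eqref{ode}. There is a symmetric, non-negative definite matrix ${\bf D}=[D_{ij}]$, depending only on $Q$, such that the following hold as $T\to\infty$.
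\begin{itemize}
\item[1)] (Law of large numbers) $x(T)/T\to0$ in $L^2$, and hence in probability.
\item[2)] (Asymptotic variance) $T^{-1}\bbE[x_i(T)x_j(T)]\to D_{ij}$ for $i,j=1,2$.
\item[3)] (Central limit theorem) $x(T)/\sqrt T$ converges in law to $\cN(0,{\bf D})$.
\end{itemize}
\end{theorem}

\begin{remark}
This is Theorem 3.5 of the arXiv version of \cite{KPS}, with the drift identified as $v_*=0$ and without the assumption that $Q$ is Hilbert--Schmidt from $H$ to $V$. The statement there lists $D_{ij}\in[0,+\infty)$, which we read as non-negative definiteness of the matrix. The proof in \cite{KPS} does not address the sign of $D_{12}$, and the reflection $x_1\mapsto-x_1$ reverses this sign while preserving the hypotheses.
\end{remark}

\section{The Lagrangian process and the tracer trajectory}

\subsection{The equation in the moving frame}

For $h,w\in V$ let
$$
\psi(w):=(\cK w)(0),\qquad B(h,w):=(\cK h-\psi(h))\cdot\nabla w,\qquad A(w):=\Delta w-B(w,w).
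$$
The Lagrangian equation is
\begin{equation}\label{lag}
d\om(t)=A(\om(t))\,dt+Q\,dW(t).
\end{equation}
The field $\cK h-\psi(h)$ is divergence free. Integration by parts and \eqref{sup} therefore give
\begin{equation}\label{B}
\langle B(h,w),w\rangle=0,\qquad \|B(h,w)\|_{V'}\le C\|h\|\,|w|.
\end{equation}
We need just one more estimate of the nonlinearity.

\begin{lemma}
For every $\nu>0$ there is $C_\nu>0$ such that, for all $w,w'\in V$ and $\rho:=w-w'$,
\begin{equation}\label{mono}
2\langle A(w)-A(w'),\rho\rangle\le-\|\rho\|^2+(\nu\|w\|^2+C_\nu)|\rho|^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $B(w,w)-B(w',w')=B(\rho,w)+B(w',\rho)$, the left hand side equals $-2\|\rho\|^2-2\langle B(\rho,w),\rho\rangle$. By \eqref{sup} and Young's inequality,
$$
2|\langle B(\rho,w),\rho\rangle|\le C\|\rho\|^{1/2}|\rho|^{3/2}\|w\|\le\|\rho\|^2+C'\|w\|^{4/3}|\rho|^2.
$$
Finally, $C'\|w\|^{4/3}\le\nu\|w\|^2+C_\nu$.
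\end{proof}

The following well-posedness statement is proved in Appendix \ref{app}.

\begin{proposition}\label{wp}
{\rm 1)} There is a Borel map $\Phi\colon H\times C([0,\infty);V')\to\cE$ such that $v=\Phi(v(0),\zeta)$ whenever $v\in\cE$ and
$$
v(t)=v(0)+\int_0^tA(v(s))\,ds+\zeta(t),\qquad t\ge0.
$$

{\rm 2)} Let $L\ge0$, let $\Pi$ be an orthogonal projection in $H$, and let $h$ be a continuous adapted process in $H$ with $\bbE\sup_{t\le T}|h(t)|^4<\infty$ for all $T$. For each $\cF_0$-measurable initial value with a finite fourth moment, the equation
$$
dv=[A(v)+L\Pi(h-v)]\,dt+Q\,dW
$$
has a solution, and $\bbE\sup_{t\le T}|v(t)|^4<\infty$ for all $T$. The case $L=0$ is \eqref{lag}.
\end{proposition}

Let $\bbP_w$ be the law of $\Phi(w,QW)$ on $\cE$. For a probability measure $\la$ on $H$ put $\bbP_\la:=\int\bbP_w\,\la(dw)$, with expectation $\bbE_\la$. By part 1), every solution of \eqref{lag}, on any probability space, satisfies
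$$
\om(s+\cdot)=\Phi\big(\om(s),QW(s+\cdot)-QW(s)\big),\qquad s\ge0.
$$
Hence the conditional law of $\om(s+\cdot)$ given $\cF_s$ is $\bbP_{\om(s)}$. This is the Markov property. For $s=0$ it shows that a solution with initial law $\la$ has law $\bbP_\la$. We write $\la P_t$ for the law of $\om(t)$ under $\bbP_\la$.

\subsection{The trajectory as an additive functional}

For $\om\in\cE$ define
$$
X_t=X_t(\om):=\int_0^t\psi(\om(s))\,ds.
$$

\begin{proposition}\label{frame}
Let $\xi$ and $x(\cdot)$ solve \eqref{vort} and \eqref{ode}. Then $\om(t):=\tau_{x(t)}\xi(t)$ solves \eqref{lag} with another cylindrical Wiener process, and $x(t)=x_0+X_t(\om)$.
\end{proposition}

\begin{proof}
The process $\om$ is adapted and has paths in $\cE$. For almost every $t$ we have $\dot x(t)=\vec u(t,x(t))=\psi(\om(t))$, which gives the last claim. Since $x(\cdot)$ is absolutely continuous, the product rule applied to $\hat\om_k=e^{2\pi ik\cdot x(t)}\hat\xi_k$ yields
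$$
d\hat\om_k=2\pi ik\cdot\psi(\om)\,\hat\om_k\,dt+e^{2\pi ik\cdot x(t)}\,d\hat\xi_k.
$$
The drift of \eqref{vort} and the operator $Q$ commute with shifts. So this is the $k$-th Fourier coefficient of \eqref{lag}, with $W$ replaced by $\int_0^t\tau_{x(s)}\,dW(s)$. The shifts are orthogonal operators, so by L\'evy's characterization the latter is a cylindrical $(\cF_t)$-Wiener process.
\end{proof}

\section{Moment bounds and loss of memory}\label{results}

Here we state the two estimates on which Theorem \ref{main} rests. They are proved in Section \ref{proofs}. Fix $\nu>0$ with $2\nu\le\min\{\nu_0,1/(2\sigma)\}$ and put
$$
U(w):=\exp\{2\nu|w|^2\}.
$$
Let $\cP_U$ be the set of probability measures $\la$ on $H$ with $\langle\la,U\rangle:=\int U\,d\la<\infty$. From now on, constants depend only on $Q$ and $\nu$, and $C$ may change from line to line.

\begin{proposition}\label{moments}
There are constants $C_0\ge1$ and $C$ such that, for $\la\in\cP_U$ and $s,t\ge0$,
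\begin{align}
\langle\la P_t,U\rangle&\le e^{-t}\langle\la,U\rangle+C_0,\label{lyap}\\
\bbE_\la|X_{s+t}-X_s|^4&\le C(1+t)^4\langle\la,U\rangle.\label{four}
\end{align}
\end{proposition}

Denote by $\mu_t^\la$ the law of $X_t$ under $\bbP_\la$. It depends linearly on $\la$. We write $\mu_t^w$ when $\la=\delta_w$, and simply $\mu_t$ when $\la=\delta_0$.

\begin{theorem}\label{memory}
There is a constant $C$ such that
$$
\cW(\mu_t^\la,\mu_t)\le C\langle\la,U\rangle^{1/2}\log(2t),\qquad \la\in\cP_U,\ t\ge1.
$$
\end{theorem}

\section{Proof of Theorem \ref{main}}

\subsection{An approximate convolution semigroup}

Since $\nabla S=-S\nabla$ and $\cK S=-S\cK$, we have $\psi(Sw)=-\psi(w)$ and $A(Sw)=SA(w)$. If $\om$ solves \eqref{lag} with $\om(0)=0$, then so does $S\om$, with the Wiener process $SW$. As $X_t(S\om)=-X_t(\om)$, the measure $\mu_t$ is symmetric. In particular it is centered.

By the Markov property, $\mu_{s+t}$ is the $\bbP_0$-average of the measures $\delta_{X_s}*\mu_t^{\om(s)}$. The average of $\delta_{X_s}*\mu_t$ is $\mu_s*\mu_t$. For $t\ge1$, property W2) and Theorem \ref{memory} give
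$$
\cW(\mu_{s+t},\mu_s*\mu_t)^2\le\bbE_0\,\cW(\mu_t^{\om(s)},\mu_t)^2\le C\log^2(2t)\,\bbE_0U(\om(s)).
$$
The last expectation is at most $1+C_0$ by \eqref{lyap}. Therefore
\begin{equation}\label{semi}
\cW(\mu_{s+t},\mu_s*\mu_t)\le C\log(2t)\le Ct^{1/4},\qquad s,t\ge1.
\end{equation}

\subsection{Reduction to sums of independent vectors}

Fix an integer $m\ge1$ and let
$$
b_j:=\max_{1\le k\le2^j}\cW(\mu_{km},\mu_m^{*k}),\qquad j\ge0,
$$
so that $b_0=0$. Each $k$ with $2\le k\le2^j$ is a sum of two integers $k_1,k_2\in[1,2^{j-1}]$. Compare both $\mu_{km}$ and $\mu_m^{*k}$ with $\mu_{k_1m}*\mu_{k_2m}$. From \eqref{semi} and W3) we get
$$
b_j\le C(2^jm)^{1/4}+\sqrt2\,b_{j-1}.
$$
Dividing by $2^{j/2}$ and summing, we find $2^{-j/2}b_j\le Cm^{1/4}\sum_{i\ge1}2^{-i/4}$. Choosing $j$ with $k\le2^j<2k$, we conclude that
\begin{equation}\label{iid}
\cW(\mu_{km},\mu_m^{*k})\le Cm^{1/4}\sqrt k,\qquad k,m\ge1.
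\end{equation}

\subsection{Proof of parts 1)--3)}

For $T\ge m$ take $k:=\lfloor T/m\rfloor$. By \eqref{four} we have $\cW(\mu_T,\mu_{km})\le Cm$, and so \eqref{iid} gives
$$
\cW(\mu_T,\mu_m^{*k})\le Cm+Cm^{-1/4}\sqrt T.
$$
Let $\bar\mu_T$ be the image of $\mu_T$ under $x\mapsto x/\sqrt T$, and let $m{\bf D}_m$ be the covariance matrix of $\mu_m$. By the classical central limit theorem and W1), the image of $\mu_m^{*k}$ under the same map tends to $\cN(0,{\bf D}_m)$ in $\cW$ as $T\to\infty$. Thus
\begin{equation}\label{limsup}
\limsup_{T\to\infty}\cW\big(\bar\mu_T,\cN(0,{\bf D}_m)\big)\le Cm^{-1/4},\qquad m\ge1.
\end{equation}
By the triangle inequality, all the laws $\cN(0,{\bf D}_m)$ lie within distance $2C$ of $\cN(0,{\bf D}_1)$. So the sequence $({\bf D}_m)$ is bounded, and a subsequence converges to a symmetric, non-negative definite matrix ${\bf D}$. Along it $\cN(0,{\bf D}_m)\to\cN(0,{\bf D})$ in $\cW$, and \eqref{limsup} shows that
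$$
\lim_{T\to\infty}\cW\big(\bar\mu_T,\cN(0,{\bf D})\big)=0.
$$
The measures $\bar\mu_T$ are determined by $Q$, and hence so is ${\bf D}$.

Now let $\xi$ and $x(\cdot)$ be as in the theorem. The law $\la$ of $\tau_{x_0}\xi(0)$ belongs to $\cP_U$, because $2\nu\le\nu_0$. By Proposition \ref{frame}, $x(T)-x_0$ has law $\mu_T^\la$. By Theorem \ref{memory}, the distance between $\bar\mu_T$ and the law of $x(T)/\sqrt T$ is at most
$$
T^{-1/2}\big(|x_0|+C\langle\la,U\rangle^{1/2}\log(2T)\big),
$$
which tends to zero. Hence the law of $x(T)/\sqrt T$ converges to $\cN(0,{\bf D})$ in $\cW$. Parts 2) and 3) follow from W1). Part 2) gives $\bbE|x(T)/T|^2=O(1/T)$, which is part 1). \qed

\section{Proofs of the results of Section \ref{results}}\label{proofs}

We use the following observation twice. Let $Y\ge0$ be an It\^o process with $\bbE Y_0<\infty$. Suppose that its drift is at most $c-Y_t-N_t$, where $c\ge0$ is a constant and $N_t\ge0$. Then
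\begin{equation}\label{fatou}
\bbE Y_t\le e^{-t}\bbE Y_0+c,\qquad \bbE\int_0^tN_s\,ds\le\bbE Y_0+ct.
\end{equation}
Indeed, it suffices to localize the martingale parts of $e^tY_t$ and of $Y_t$, take expectations and apply Fatou's lemma.

\subsection{Proof of Proposition \ref{moments}}

Let $\om$ solve \eqref{lag} with initial law $\la$. By \eqref{B} and It\^o's formula for the square of the norm (\cite[Theorem 4.2.5]{PR}, after localization),
$$
d|\om|^2=(\sigma-2\|\om\|^2)\,dt+2\langle\om,Q\,dW\rangle.
$$
Note that $|Q\om|^2\le\sigma\|\om\|^2$. So for $0<\kappa\le1/(2\sigma)$ the drift of $e^{\kappa|\om|^2}$ is
\begin{equation}\label{drift}
\kappa e^{\kappa|\om|^2}\big(\sigma-2\|\om\|^2+2\kappa|Q\om|^2\big)\le\kappa e^{\kappa|\om|^2}\big(\sigma-\|\om\|^2\big).
\end{equation}
For $\kappa=2\nu$ the right hand side is at most $C_0-U(\om)-\nu U(\om)\|\om\|^2$, where
$$
C_0:=\sup_{w\in H}U(w)\big(1+2\nu\sigma-\nu|w|^2\big)\in[1,\infty).
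$$
The first inequality in \eqref{fatou} is now \eqref{lyap}. By \eqref{sup},
$$
|\psi(w)|^4\le C|w|^2\|w\|^2\le CU(w)\|w\|^2.
$$
H\"older's inequality and the second inequality in \eqref{fatou} therefore give
$$
\bbE_\la|X_t|^4\le Ct^3\,\bbE_\la\int_0^tU(\om(r))\|\om(r)\|^2dr\le Ct^3\big(\langle\la,U\rangle+C_0t\big).
$$
As $U\ge1$, this proves \eqref{four} for $s=0$. For general $s$, replace $\la$ with $\la P_s$ and use \eqref{lyap}. \qed

\subsection{A partial coupling}

Let
$$
\Theta(w,w'):=|w-w'|^2e^{\nu|w|^2}.
$$
Since $\nu|w|^2\le U(w)^{1/2}$, we have
\begin{equation}\label{theta}
\Theta(w,w')\le C\big(U(w)+U(w')\big).
\end{equation}

\begin{lemma}\label{shadow}
Let $\gamma$ be a probability measure on $H\times H$ with marginals $\la,\la'\in\cP_U$, and let $\vartheta:=\int\Theta\,d\gamma$. There is a measure $\Gamma$ on $\cE\times\cE$ whose marginals are bounded above by $\bbP_\la$ and $\bbP_{\la'}$ respectively, and whose total mass satisfies
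\begin{equation}\label{mass}
|\Gamma|\ge\exp\{-C(\sqrt\vartheta+\vartheta)\}.
\end{equation}
Moreover, for all $t\ge0$,
\begin{equation}\label{close}
\int\Theta(\om(t),\om'(t))\,d\Gamma\le e^{-t}\vartheta,\qquad
\int|X_t(\om)-X_t(\om')|^2\,d\Gamma\le Ct\vartheta.
\end{equation}
\end{lemma}

\begin{proof}
Put $L:=C_\nu+\nu\sigma+1$, with $C_\nu$ from \eqref{mono}. Let $\Pi$ be the projection onto the Fourier modes with $|k|^2\le L$. Then
\begin{equation}\label{proj}
\tfrac12\|w\|^2+2L|\Pi w|^2\ge L|w|^2,\qquad w\in V.
\end{equation}
Take an $\cF_0$-measurable pair $(\om(0),\om'(0))$ with law $\gamma$. Using Proposition \ref{wp}, let $\om$ solve \eqref{lag}, and let $\om'$ solve
\begin{equation}\label{nudge}
d\om'=[A(\om')+L\Pi(\om-\om')]\,dt+Q\,dW
\end{equation}
with the same $W$. The noise cancels in $\rho:=\om-\om'$. By \eqref{mono} and \eqref{proj},
$$
\frac{d}{dt}|\rho|^2=2\langle A(\om)-A(\om'),\rho\rangle-2L|\Pi\rho|^2
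\le-\tfrac12\|\rho\|^2+\big(\nu\|\om\|^2-\nu\sigma-1\big)|\rho|^2.
$$
Combine this with \eqref{drift} for $\kappa=\nu$. The terms containing $\nu(\|\om\|^2-\sigma)$ cancel, so the drift of $Y_t:=\Theta(\om(t),\om'(t))$ is at most $-Y_t-\frac12\|\rho(t)\|^2$. By \eqref{fatou},
\begin{equation}\label{decay}
\bbE\,\Theta(\om(t),\om'(t))\le e^{-t}\vartheta,\qquad\bbE\int_0^\infty\|\rho(s)\|^2ds\le2\vartheta.
\end{equation}

Next we absorb the control into the noise. The operator $Q^{-1}\Pi$ is bounded, since $\Pi$ involves finitely many modes and no $q_k$ vanishes. Thus $g:=LQ^{-1}\Pi\rho$ satisfies $\bbE\int_0^\infty|g|^2ds\le C\vartheta$. Define
$$
Z:=\exp\Big\{-\int_0^\infty\langle g,dW\rangle-\frac12\int_0^\infty|g|^2ds\Big\}.
$$
By the It\^o isometry, $\bbE|\log Z|\le C(\sqrt\vartheta+\vartheta)$. We claim that
\begin{equation}\label{dom}
\bbE[Z;\ \om'\in G]\le\bbP_{\la'}(G)\qquad\mbox{for all Borel }G\subset\cE.
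\end{equation}
Let $T_n$ be the first time at which $\int_0^t|g|^2ds$ reaches $n$. Put $g_n:=g1_{[0,T_n)}$, and define $Z_n$ as $Z$ with $g_n$ in place of $g$. Novikov's condition holds for $g_n$. By Girsanov's theorem, $Z_n\bbP$ is a probability measure that agrees with $\bbP$ on $\cF_0$, and under it $W_n:=W+\int_0^\cdot g_n\,ds$ is a cylindrical $(\cF_t)$-Wiener process. So $\Phi(\om'(0),QW_n)$ has law $\bbP_{\la'}$ under $Z_n\bbP$. On the event $\{T_n=\infty\}$ we have $Z=Z_n$, and also $\om'=\Phi(\om'(0),QW_n)$ by \eqref{nudge} and part 1) of Proposition \ref{wp}. Hence
$$
\bbE[Z;\ \om'\in G,\ T_n=\infty]\le\bbP_{\la'}(G).
$$
The events $\{T_n=\infty\}$ increase to an event of probability one, and \eqref{dom} follows.

Let $\Gamma$ be the image of the measure $(1\wedge Z)\bbP$ under $(\om,\om')$. Its first marginal is at most $\bbP_\la$ because $1\wedge Z\le1$. Its second marginal is at most $\bbP_{\la'}$ by \eqref{dom}. Jensen's inequality gives
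$$
|\Gamma|\ge\bbE e^{-|\log Z|}\ge e^{-\bbE|\log Z|},
$$
which proves \eqref{mass}. Finally, $|X_t(\om)-X_t(\om')|^2\le Ct\int_0^t\|\rho\|^2ds$ by \eqref{sup}, so \eqref{close} follows from \eqref{decay}.
\end{proof}

\subsection{Proof of Theorem \ref{memory}}

Fix $t\ge1$ and consider the pseudometric
$$
{\rm d}(\la,\la'):=\cW(\mu_t^\la,\mu_t^{\la'}),\qquad\la,\la'\in\cP_U.
$$
None of the constants below depends on $t$.

\subsubsection*{Step 1. The cost of waiting}
For $\ell\ge0$ the vector $X_{\ell+t}-X_\ell$ has law $\mu_t^{\la P_\ell}$ under $\bbP_\la$. It differs from $X_t$ by $(X_{t+\ell}-X_t)-X_\ell$, a difference of two increments over intervals of length $\ell$. By \eqref{four},
\begin{equation}\label{wait}
{\rm d}(\la,\la P_\ell)\le C(1+\ell)\langle\la,U\rangle^{1/4}.
\end{equation}

\subsubsection*{Step 2. Nearby initial laws}
Let $\gamma,\la,\la',\vartheta$ and $\Gamma$ be as in Lemma \ref{shadow}, and let $\Gamma_1,\Gamma_2$ be the marginals of $\Gamma$. By \eqref{mass},
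$$
\varepsilon:=1-|\Gamma|\le\min\{1,C(\sqrt\vartheta+\vartheta)\}\le C\sqrt\vartheta.
$$
Put $\Gamma^c:=\varepsilon^{-1}(\bbP_\la-\Gamma_1)\otimes(\bbP_{\la'}-\Gamma_2)$, or $\Gamma^c:=0$ if $\varepsilon=0$. This measure has mass $\varepsilon$, and $\Gamma+\Gamma^c$ is a coupling of $\bbP_\la$ and $\bbP_{\la'}$. By the Cauchy--Schwarz inequality,
$$
\int|X_t(\om)-X_t(\om')|^2\,d\Gamma^c\le\varepsilon^{1/2}\big(8\bbE_\la|X_t|^4+8\bbE_{\la'}|X_t|^4\big)^{1/2}.
$$
Together with \eqref{four} and \eqref{close}, this yields
\begin{equation}\label{near}
{\rm d}(\la,\la')^2\le Ct\vartheta+Ct^2\vartheta^{1/4}\langle\la+\la',U\rangle^{1/2}.
\end{equation}

\subsubsection*{Step 3. Removing a fixed fraction of the mass}
Let
$$
\cM:=\{\la\in\cP_U\colon\langle\la,U\rangle\le4C_0\},\qquad a:=\sup_{\la,\la'\in\cM}{\rm d}(\la,\la').
$$
Then $\delta_0\in\cM$, and $a<\infty$ by \eqref{four}. Take $\la,\la'\in\cM$ and apply Lemma \ref{shadow} to $\gamma=\la\otimes\la'$. By \eqref{theta} we have $\vartheta\le C$. Hence $|\Gamma|\ge p$ for a constant $p\in(0,1/2]$ that does not depend on $\la,\la'$ or $t$.

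Put $\ell:=8\log(2t)$. Let $\gamma_1$ be the law of $(\om(\ell),\om'(\ell))$ under $\Gamma/|\Gamma|$, and let $\la_1,\la_1'$ be its marginals. We have $p\la_1\le\la P_\ell$ and $p\la_1'\le\la'P_\ell$. So there are probability measures $\la_2,\la_2'$ such that
\begin{equation}\label{split}
\la P_\ell=p\la_1+(1-p)\la_2,\qquad\la'P_\ell=p\la_1'+(1-p)\la_2'.
\end{equation}
Since $e^{-\ell}\le1/4$, estimate \eqref{lyap} shows that $\langle\la P_\ell,U\rangle$ and $\langle\la'P_\ell,U\rangle$ are at most $2C_0$. As $1-p\ge1/2$, the remainders $\la_2,\la_2'$ belong to $\cM$. Therefore
$$
{\rm d}(\la_2,\la_2')\le a.
$$
The same bound gives $\langle\la_1+\la_1',U\rangle\le4C_0/p$, while \eqref{close} gives $\int\Theta\,d\gamma_1\le e^{-\ell}\vartheta/p\le Ct^{-8}$. Applying \eqref{near} to $\gamma_1$, we obtain
$$
{\rm d}(\la_1,\la_1')\le C.
$$
By \eqref{split} and W2), it follows that ${\rm d}(\la P_\ell,\la'P_\ell)^2\le C+(1-p)a^2$. Now use \eqref{wait} for $\la$ and for $\la'$, and take the supremum over $\cM$. The result is
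$$
a\le C\log(2t)+\sqrt{1-p}\;a.
$$
Since $a$ is finite, we conclude that $a\le C\log(2t)$.

\subsubsection*{Step 4. General initial laws}
Given $\la\in\cP_U$, take $\ell:=\log\langle\la,U\rangle$. Then $\la P_\ell\in\cM$ by \eqref{lyap}. Consequently, by \eqref{wait} and Step 3,
$$
{\rm d}(\la,\delta_0)\le C\big(1+\log\langle\la,U\rangle\big)\langle\la,U\rangle^{1/4}+a\le C\langle\la,U\rangle^{1/2}\log(2t).
$$
This proves Theorem \ref{memory}. \qed

\appendix

\section{Existence of solutions and the solution map}\label{app}

\subsection*{Proof of part 1) of Proposition \ref{wp}}
By \eqref{B}, the map $v\mapsto A(v(\cdot))$ is continuous from $\cE$ to $L^2_{\rm loc}([0,\infty);V')$. Hence
$$
J(v):=\Big(v(0),\ v(\cdot)-v(0)-\int_0^\cdot A(v(s))\,ds\Big)
$$
is continuous from $\cE$ to $H\times C([0,\infty);V')$. Suppose that $J(v_1)=J(v_2)$. Then $\rho:=v_1-v_2$ satisfies $\rho(0)=0$ and $\rho'=A(v_1)-A(v_2)$. By \eqref{mono} we have $\frac d{dt}|\rho|^2\le(\|v_1\|^2+C)|\rho|^2$, and Gronwall's inequality gives $\rho=0$. Thus $J$ is injective. By the Lusin--Souslin theorem \cite[Theorem 15.1]{Ke}, a continuous injection between Polish spaces takes Borel sets to Borel sets. We may therefore put $\Phi:=J^{-1}$ on $J(\cE)$ and $\Phi:=0$ elsewhere. \qed

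\subsection*{Proof of part 2) of Proposition \ref{wp}}
We use the following case of \cite[Theorem 1.1]{LR}, corresponding to additive noise, $\alpha=\beta=2$ and $p=4$ in the notation of that paper.

{\em Let $\mathcal A\colon[0,T]\times V\times\Omega\to V'$ be progressively measurable, and continuous in $v\in V$. Suppose that there are a constant $K$ and a positive adapted process $f\in L^2([0,T]\times\Omega)$ such that, for all $v,v_1,v_2\in V$,
\begin{align*}
2\langle\mathcal A(t,v_1)-\mathcal A(t,v_2),v_1-v_2\rangle&\le(K+\|v_2\|^2)|v_1-v_2|^2,\\
2\langle\mathcal A(t,v),v\rangle+\sigma+\|v\|^2&\le f_t+K|v|^2,\\
\|\mathcal A(t,v)\|_{V'}^2&\le(f_t+K\|v\|^2)(1+|v|^2).
\end{align*}
Then, for every initial value in $L^4(\Omega,\cF_0;H)$, the equation $dv=\mathcal A(t,v)\,dt+Q\,dW$ has a unique adapted solution on $[0,T]$ that is continuous in $H$ and belongs to $L^2([0,T]\times\Omega;V)$. Moreover, $\bbE\sup_{t\le T}|v(t)|^4<\infty$.}

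Take $\mathcal A(t,v):=A(v)+L\Pi(h(t)-v)$ and $f_t:=K(1+|h(t)|^2)$, with $K$ large. The first condition follows from \eqref{mono} with $\nu=1$ and $w=v_2$. Continuity and the other two conditions follow from \eqref{B}, which gives $\langle A(v),v\rangle=-\|v\|^2$ and $\|A(v)\|_{V'}\le C\|v\|(1+|v|)$. By uniqueness, the solutions for different $T$ fit together into a solution on $[0,\infty)$. \qed

\end{document}
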